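\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}

\title{Frobenius Algebras and Quantum Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum orbit of a cosemisimple Hopf algebra is attached to every finite-dimensional faithful module over a Frobenius algebra, and its stabilizer is computed. Induction from the stabilizer is always exact, whereas the Hopf algebra is flat over the orbit if and only if the module is projective. Consequently, the Cline--Parshall--Scott--Oberst criterion of affineness fails for compact quantum groups. For a free orthogonal quantum group $O_F^+$ it is shown to hold precisely when $F$ has size two or the quantum group is of Kac type. Families of stabilizers with exact induction and the same orbit are constructed, so that exactness does not imply the Galois condition either. The higher $\Tor$ groups of the orbits are computed and related to Tachikawa's second conjecture. In the positive direction, Matsushima's theorem is extended to all involutory cosemisimple Hopf algebras.

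\smallskip
\noindent\emph{Key words:} Takeuchi--Galois correspondence; homogeneous coalgebra-Galois extensions; faithful flatness; compact quantum groups; Frobenius algebras

\smallskip
\noindent\emph{Mathematics Subject Classification:} 16T05; 16T15; 20G42; 16E30
\end{abstract}

\section{Introduction}

By theorems of Takeuchi~\cite{Ta79} and Masuoka~\cite{Ma94}, the left coideal subalgebras over which a Hopf algebra $\cH$ with bijective antipode is faithfully flat correspond to the quotient right module coalgebras over which it is faithfully coflat. The former are the affine \emph{quantum orbits}, and the latter are their \emph{stabilizers}. Maszczyk and S\"utl\"u~\cite{MS15} gave this correspondence a counterpart in cyclic homology, valid whenever the extension defined by the stabilizer is Galois.

To use these results one has to recognize the stabilizers to which they apply. For a closed subgroup $K$ of a linear algebraic group $G$ there are two classical answers. By Cline--Parshall--Scott~\cite{CPS} and Oberst~\cite{Ob}, the orbit $G/K$ is affine if and only if induction from $K$ to $G$ is exact. In Hopf-algebraic terms, \emph{coflatness implies faithful coflatness}. If $G$ is a complex reductive group, then by Matsushima~\cite{Mat} the orbit is affine if and only if $K$ is reductive.

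The first criterion holds for all quotient Hopf algebras~\cite{Do83}. For quotient module coalgebras it was posed as a question by Skryabin~\cite{Sk1}. He proved it for residually finite-dimensional Hopf algebras with an artinian classical quotient ring~\cite{Sk3}, and disproved it in general by constructing Hopf algebras which are not flat over a finite-dimensional Hopf subalgebra~\cite[Corollary~1.4]{Sk2}.

This leaves out the quantum counterparts of reductive groups, namely cosemisimple Hopf algebras, and among them the compact quantum groups. Here the known results point the other way. A cosemisimple Hopf algebra is faithfully flat over all its Hopf subalgebras~\cite{Ch14}, so the examples of~\cite{Sk2} are never cosemisimple. The Hopf algebra of a compact quantum group is faithfully flat over all its coideal $*$-subalgebras~\cite{Ch18}. Moreover, a bimodule retraction onto a coideal subalgebra forces faithful flatness~\cite{Bi23}, and coflatness on both sides already provides a left linear and a right linear retraction.

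In this paper we examine both criteria for cosemisimple Hopf algebras, and show that they are governed by modules over Frobenius algebras. The first step is the following.

\smallskip
\noindent\textbf{Theorem~\ref{frob}.} \emph{Let a cosemisimple Hopf algebra $\cH$ be left or right coflat over a quotient right module coalgebra $\cC$. Then $\End^{\cC}(W)$ is a Frobenius algebra for every finite-dimensional $\cH$-comodule $W$. If $S^2=\mathrm{id}$, then $\cC$ is cosemisimple, and $\cH$ is faithfully coflat over $\cC$ on both sides.}
\smallskip

So both classical criteria hold for compact quantum groups of Kac type, with no compatibility with the $*$-structure assumed.

Our main result is a converse. Let $\cH$ be the quantum group of a bilinear form on a space $V$. To a subalgebra $\Lambda\subseteq\End(V)$ we attach the largest quotient right module coalgebra $\cC$ of $\cH$ over which $\Lambda$ acts by colinear maps, and its orbit $\cB=\cH^{\co\cC}$. We compute $\cC$ under a nondegeneracy condition, which we call admissibility. Over an uncountable algebraically closed field, any Frobenius algebra acting faithfully on a finite-dimensional space $U$ is admissible for a suitable form on $V=U\oplus U$ (Lemma~\ref{exist}).

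\smallskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Let $\cH=\cH(E)$ be cosemisimple and $\Lambda\subseteq\End(V)$ admissible. Then $\End^{\cC}(V)=\Lambda$, the extension $\cB\subseteq\cH$ is $\cC$-Galois, $\cH$ is left and right coflat over $\cC$, and $\cB$ is a direct summand of $\cH$ as a left and as a right $\cB$-module. On either side, the following are equivalent: \emph{(i)}~$V$ is a projective $\Lambda$-module, \emph{(ii)}~$\cH$ is faithfully coflat over $\cC$, \emph{(iii)}~$\cH$ is flat over $\cB$.}
\smallskip

The algebra of dual numbers is enough to obtain a complete answer for the free orthogonal quantum groups of Van Daele and Wang~\cite{VDW}.

\smallskip
\noindent\textbf{Theorem~\ref{compact}.} \emph{Let $\cH=\mathcal O(O_F^+)$, with $F$ of size $N\geq2$. Coflatness of $\cH$ over a quotient right module coalgebra always implies faithful coflatness if and only if $N=2$ or $O_F^+$ is of Kac type. In all other cases $\cH$ has infinite flat dimension over a coideal subalgebra which is a left and a right direct summand. Coflatness always implies cosemisimplicity of the quotient if and only if $O_F^+$ is of Kac type.}
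\smallskip

For coactions of Hopf algebras with bijective antipode, Schneider's theorem~\cite[Theorem~I]{Sch} says that an injective comodule algebra with a surjective canonical map is Galois. The canonical map of a homogeneous extension is always surjective. One might therefore hope that exact induction gives at least the hypothesis of~\cite[Theorem~3.4]{MS15}. We show that it does not.

\smallskip
\noindent\textbf{Theorem~\ref{nongalois}.} \emph{In the setting of Theorem~\ref{main}, the unital subalgebras of the stable endomorphism algebra $\underline{\End}_\Lambda(V)$ give pairwise distinct quotient right module coalgebras of $\cH$. Over each of them $\cH$ is left and right coflat, and each has $\cB$ as its algebra of invariants. Only the one given by the whole algebra is Galois.}
\smallskip

We also compute the higher $\Tor$ groups of the extension (Theorem~\ref{tor}). They vanish precisely when $V$ has no self-extensions. Together with the recent counterexample to Tachikawa's second conjecture~\cite{OAI}, this gives in characteristic two a non-flat extension as above for which all the tensor powers $\cH\otimes_{\cB}\cdots\otimes_{\cB}\cH$ agree with the derived ones.

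Our construction is a version, with coefficients in $\Lambda$, of Wenzl's recursion~\cite{We} and of the description of semisimple module categories over quantum $SL(2)$ by Etingof and Ostrik~\cite{EO}. For $\dim\Lambda=2$ the underlying diagram algebra is of the blob type~\cite{MaSa}, and the example was suggested by the category $\mathcal O$ of $\mathfrak{sl}_2$. A non-projective module with a free summand is also the starting point of Skryabin's construction~\cite{Sk2}, which proceeds differently. Our counterexamples live in free quantum groups, and we do not settle the corresponding questions for arbitrary noetherian Hopf algebras.

\section{Preliminaries}

This section collects the facts needed later. The first subsection concerns homogeneous extensions and the Takeuchi--Galois correspondence, the second Frobenius algebras, and the third the quantum group of a bilinear form.

The base field $k$ is algebraically closed. Hopf algebras have bijective antipodes, which is automatic in the cosemisimple case. Subalgebras are unital, Frobenius algebras are finite-dimensional, and comodules are right comodules unless stated otherwise. We use Sweedler's notation. An element $f$ of the dual of a coalgebra acts on a comodule $Y$ by the operator $f_Y(y)=y_{(0)}f(y_{(1)})$.

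\subsection{Homogeneous extensions and the Takeuchi--Galois correspondence}

Let $\cI$ be a coideal right ideal of a Hopf algebra $\cH$, let $\cC=\cH/\cI$, and write $\overline h=h+\cI$. The invariants
\[
\cB=\cH^{\co\cC}=\{b\in\cH\mid b_{(1)}\otimes\overline{b_{(2)}}=b\otimes\overline1\}
\]
form a left coideal subalgebra, and $\cB^+\cH\subseteq\cI$, where $\cB^+=\cB\cap\Ker\varepsilon$. The extension is \emph{$\cC$-Galois} if the map
\[
\operatorname{can}\colon\ \cH\otimes_{\cB}\cH\longrightarrow\cH\otimes\cC,\qquad h\otimes h'\mapsto hh'_{(1)}\otimes\overline{h'_{(2)}}
\]
is bijective. We call a coideal subalgebra \emph{split} if it is a direct summand of $\cH$ as a left module and as a right module. The two retractions may differ. We shall use the following results, written for our choice of sides.

\begin{enumerate}
\item[(F1)] A comodule is coflat if and only if it is injective. It is faithfully coflat if and only if it is an injective cogenerator \cite[Appendix~2]{Ta77}, \cite[Section~2]{Sk1}.
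\item[(F2)] The extension $\cB\subseteq\cH$ is $\cC$-Galois if and only if $\cI=\cB^+\cH$ \cite[Theorem~2.6]{BH}.
\item[(F3)] The maps $\cB\mapsto\cH/\cB^+\cH$ and $\cC\mapsto\cH^{\co\cC}$ are inverse bijections between the left coideal subalgebras over which $\cH$ is left (resp.\ right) faithfully flat, and the quotient right module coalgebras over which it is left (resp.\ right) faithfully coflat \cite{Ta79,Ma94}, \cite[Theorem~1.7]{Sk1}.
\item[(F4)] If $\cH$ is left and right coflat over $\cC$, then $\cH^{\co\cC}$ is split \cite{Do92}, \cite[Proposition~2.2]{Sk1}.
\end{enumerate}

If $Y$ is a $\cC$-comodule and $W$ an $\cH$-comodule, then $Y\otimes W$ is a $\cC$-comodule via
\[
y\otimes w\mapsto y_{(0)}\otimes w_{(0)}\otimes y_{(1)}\cdot w_{(1)}.
\]
This is functorial in $\cC$-colinear maps of $Y$ and in $\cH$-colinear maps of $W$. Taking for $Y$ the trivial comodule $k$, defined by $\overline1$, gives the restriction of $W$ to $\cC$.

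\subsection{Faithful modules over Frobenius algebras}

Let $\Lambda$ be a Frobenius algebra. It is self-injective, so its projective and injective modules coincide. For $\Lambda$-linear maps we write $g\equiv g'$ if $g-g'$ factors through a projective module. The quotient of $\End_\Lambda(X)$ by this relation is the \emph{stable endomorphism algebra} $\underline{\End}_\Lambda(X)$.

We recall Morita's theorem \cite[Theorem~17.8]{AF}: a generator over any ring has the double centralizer property, and is finitely generated projective over its endomorphism ring.

\begin{Lemma}\label{gen}
Let $X$ be a finite-dimensional faithful $\Lambda$-module, $R=\End_\Lambda(X)$ and $J=\{r\in R\mid r\equiv0\}$. Then $X$ is a generator and $\End_R(X)=\Lambda$. For some $m$, the identity maps of the left $R$-module $X$ and of the right $R$-module $X^*$ factor into $R$-linear maps as
\[
X\to J^m\subseteq R^m\to X,\qquad X^*\to J^m\subseteq R^m\to X^*.
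\]
\end{Lemma}

\begin{proof}
By faithfulness $\Lambda$ embeds in some $X^m$, and by self-injectivity the embedding splits. So $X$ is a generator and Morita's theorem applies. Choose $\Lambda$-linear maps $\psi_i\colon\Lambda\to X$ and $\varphi_i\colon X\to\Lambda$ with $\sum_i\varphi_i\psi_i=1$. For $X\cong\Hom_\Lambda(\Lambda,X)$ we use the maps $g\mapsto(g\varphi_i)_i$ and $(r_i)_i\mapsto\sum r_i\psi_i$. For $X^*\cong\Hom_\Lambda(X,\Lambda)$ we use $g\mapsto(\psi_ig)_i$ and $(r_i)_i\mapsto\sum\varphi_ir_i$.
\end{proof}

\subsection{The quantum group of a bilinear form}

Let $V=k^N$ with $N\geq2$, and let $E\in GL_N(k)$. The Hopf algebra $\cH(E)$ of Dubois-Violette and Launer~\cite{DVL} is generated by the entries of a matrix $u=(u_{ij})$ subject to
\begin{equation}\label{rel}
u^{\top}Eu=E,\qquad uE^{-1}u^{\top}=E^{-1},
\end{equation}
with $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$ and $S(u)=u^{-1}=E^{-1}u^\top E$. It coacts on $V$ by $e_j\mapsto\sum_ie_i\otimes u_{ij}$. The relations~\eqref{rel} say exactly that the maps
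\[
\beta\colon V\otimes V\to k,\quad \beta(e_i\otimes e_j)=E_{ij},\qquad
\delta\colon k\to V\otimes V,\quad \delta(1)=\sum (E^{-1})_{ij}\,e_i\otimes e_j
\]
are colinear. They satisfy
\begin{equation}\label{zigzag}
(\beta\otimes1)(1\otimes\delta)=1_V=(1\otimes\beta)(\delta\otimes1).
\end{equation}
Put $\Phi=E^{-1}E^\top$ and $d=\tr\Phi$. Then $S^2(u)=\Phi u\Phi^{-1}$, and the \emph{quantum trace} of $\lambda\in\End(V)$ is
\[
t(\lambda):=\beta(\lambda\otimes1)\delta=\tr(\lambda\Phi).
\]
By~\cite[Theorem~1.1]{Bi03}, the comodule category of $\cH(E)$ is equivalent to that of $\mathcal O(SL_q(2))$, where $q^2+dq+1=0$. In particular, $\cH(E)$ is cosemisimple if $q$ is not a root of unity.

The algebra $\cH(E)$ is spanned by the matrix coefficients of the comodules $V^{\otimes n}$. Hence, when it is cosemisimple, it is a direct sum of summands of the $V^{\otimes n}$ as a right comodule, and of summands of their linear duals as a left comodule.

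\section{Exact induction and modules over Frobenius algebras}

We first extract Frobenius algebras from a stabilizer with exact induction, and then reverse the process to prove the main theorem. After that we study the Galois condition and the derived tensor powers. The section ends with compact quantum groups.

\subsection{From quantum orbits to Frobenius algebras}

In this subsection $\cH$ is an arbitrary cosemisimple Hopf algebra. For quotients by Hopf subalgebras, cosemisimplicity of $\cC$ was obtained in~\cite[Theorem~2.5]{Ch14}.

\begin{Theorem}\label{frob}
Let a cosemisimple Hopf algebra $\cH$ be left or right coflat over a quotient right module coalgebra $\cC$. Then $\End^{\cC}(W)$ is a Frobenius algebra for every finite-dimensional $\cH$-comodule $W$. If $S^2=\mathrm{id}$, then $\cC$ is cosemisimple, and $\cH$ is faithfully coflat over $\cC$ on both sides.
\end{Theorem}

\begin{proof}
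Passing to $\cH^{\rm cop}$ if necessary, we may assume that $\cH$ is an injective right $\cC$-comodule. Then so is its direct summand $k$.

Let $W^\vee$ be the dual $\cH$-comodule for which $\sum w_i\otimes w^i\in W\otimes W^\vee$ is invariant, $w_i$ and $w^i$ being dual bases. Let $f\colon W\to Y$ be a nonzero map of $\cC$-comodules. The element $\sum f(w_i)\otimes w^i$ spans a copy of $k$ in $Y\otimes W^\vee$. By injectivity, some colinear map $\varphi\colon Y\otimes W^\vee\to k$ takes the value $1$ on it. Composing $\varphi\otimes1$ with the coevaluation of $W^\vee$ gives a $\cC$-colinear map
\begin{equation}\label{traceone}
g\colon Y\to W^{\vee\vee},\qquad g(y)=\sum\varphi(y\otimes w^i)w_i,\qquad\text{with}\quad\tr(gf)=1.
\end{equation}
Here $W^{\vee\vee}$ is the space $W$ with the coaction twisted by $S^2$.

There is an isomorphism of $\cH$-comodules $\Psi\colon W\to W^{\vee\vee}$. Indeed, it is enough to consider simple $W$, and then~\eqref{traceone} for $\cC=\cH$ and $f=1_W$ provides one. Now let $0\neq f\in\End^{\cC}(W)$. Then $f'=\Psi^{-1}g$ lies in $\End^{\cC}(W)$ and $\tr(\Psi f'f)=1$. Thus $\tr(\Psi\,\cdot\,)$ is a Frobenius form.

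Assume that $S^2=\mathrm{id}$, so that $W^{\vee\vee}=W$. Let $W'$ be an indecomposable direct summand of the $\cC$-comodule $W$, and suppose that it has a subcomodule $X\neq0,W'$. Apply~\eqref{traceone} to the projection $f\colon W\to W'\to W'/X$. The composite
\[
W'\to W'/X\xrightarrow{\ g\ }W\to W'
\]
has trace $1$. But it is a non-invertible endomorphism of an indecomposable comodule, hence nilpotent, a contradiction. So every $\cH$-comodule is semisimple over $\cC$. In particular $\cH$ and its quotient $\cC$ are semisimple. The projection $\cH\to\cC$ then splits on either side, and $\cH$ is an injective cogenerator.
\end{proof}

\subsection{From Frobenius algebras to quantum orbits}

From now on $\cH=\cH(E)$. For a subalgebra $A\subseteq\End(V)$ let
\[
A^\perp=\{\tr(yu)\mid y\in\End(V),\ \tr(yA)=0\},\qquad \cC_A=\cH/A^\perp\cH.
\]
The annihilator of $A$ is a coideal of $\End(V)^*$, so $A^\perp$ is a coideal of $\cH$, and $\cC_A$ is a quotient right module coalgebra. Evaluating on products of matrix coefficients gives
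\begin{equation}\label{dual}
\cC_A^*=\big\{f\in\cH^*\mid f_{V\otimes V^{\otimes n}}\in A\otimes\End(V^{\otimes n})\ \text{for all}\ n\geq0\big\}.
\end{equation}

Fix a subalgebra $\Lambda\subseteq\End(V)$, and let it act on $V^{\otimes n}$, $n\geq1$, through the first factor. We put
\[
\cC=\cC_{\End_\Lambda(V)}=\cH/\cI,\qquad\cB=\cH^{\co\cC}.
\]
Thus $\cI$ is the right ideal generated by the entries of the matrices $u\lambda-\lambda u$, $\lambda\in\Lambda$. The action of $\Lambda$ on $V^{\otimes n}$ is $\cC$-colinear.

Suppose that $t$ restricts to a Frobenius form on $\Lambda$. Choose bases $(f_i)$, $(g_i)$ of $\Lambda$ with $t(f_ig_l)=\delta_{il}$, and put $z=\sum g_if_i$. We call $\Lambda$ \emph{admissible} if, in addition, the recursion
\begin{equation}\label{mu}
\mu_1=d-z,\qquad\mu_{j+1}=d-\mu_j^{-1}
\end{equation}
produces invertible elements of $\Lambda$ for all $j\geq1$. This places no restriction on the Frobenius algebra.

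\begin{Lemma}\label{exist}
Let $k$ be uncountable, and let $U\neq0$ be a finite-dimensional faithful module over a Frobenius algebra $\Lambda$. Then there is a form $E$ on $V=U\oplus U$ such that $\cH(E)$ is cosemisimple and $\Lambda\subseteq\End(V)$ is admissible.
\end{Lemma}

\begin{proof}
Fix a basis of $U$. By faithfulness, every functional on $\Lambda$ is $\tr_U(\,\cdot\,T)$ for some $T\in\End(U)$. Choose an invertible $T$ such that this functional is a Frobenius form and $\tau=\tr T\neq0$. These are three nonempty Zariski open conditions. For $s\in k^\times$ put
\[
E=\begin{pmatrix}0&1\\ (sT)^{-1}&0\end{pmatrix},\qquad\text{so that}\quad
t(\lambda)=s\tr_U(\lambda T)+s^{-1}\tr_U\big(\lambda(T^\top)^{-1}\big).
\]
Regard $s$ as a variable, and let $O\subset k(s)$ be the local ring at infinity. The Gram matrix of $t/s$ on $\Lambda$ is invertible over $O$, whence $sz\in\Lambda\otimes O$. Also $d/s\in O$ takes the value $\tau$ at infinity. By induction, $\mu_j/s$ lies in $\Lambda\otimes O$ and takes the value $\tau$ at infinity, so it is invertible. Therefore each of the countably many conditions of admissibility excludes finitely many values of $s$. Since $d$ is not constant, $q$ is a root of unity for only countably many values.
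\end{proof}

We next decompose the tensor powers of $V$ over $\cC$.

\begin{Lemma}\label{tower}
Let $\Lambda$ be admissible. There are $\cC$-subcomodules $X_j\subseteq V^{\otimes j}$, with $X_0=k$ and $X_1=V$, which are faithful $\Lambda$-submodules for $j\geq1$, and there are $\Lambda$-linear $\cC$-colinear isomorphisms
\begin{equation}\label{fusion}
X_1\otimes V\cong\Lambda\oplus X_2,\qquad X_j\otimes V\cong X_{j-1}\oplus X_{j+1},\quad j\geq2.
\end{equation}
Here $\Lambda$ is the left regular module with the trivial coaction.
\end{Lemma}

\begin{proof}
For $g\in\End(X\otimes V)$ we write $\Tr(g)=(1\otimes\beta)(g\otimes1)(1\otimes\delta)\in\End(X)$, so that $\Tr(1)=d$. Define colinear maps
\[
\iota\colon\Lambda\to V\otimes V,\quad\iota(\lambda)=(\lambda\otimes1)\delta(1),\qquad
\kappa\colon V\otimes V\to\Lambda,\quad\kappa(w)=\sum\beta\big((f_i\otimes1)w\big)g_i.
\]
The second is characterized by $t(\lambda\kappa(w))=\beta((\lambda\otimes1)w)$ for all $\lambda\in\Lambda$. It follows that both maps are $\Lambda$-linear, that $\kappa\iota=1$, and that $t\kappa=\beta$. By~\eqref{zigzag},
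\begin{equation}\label{mate1}
(\kappa\otimes1)(1\otimes\delta)(v)=\sum g_i\otimes f_iv,\qquad(1\otimes\beta)(\iota\otimes1)(\lambda\otimes v)=\lambda v.
\end{equation}
Hence $p_1=\iota\kappa$ is an idempotent with $\Tr(p_1)=z$. Since $p_1$ is $\Lambda$-linear, $z$ is central in $\Lambda$, and so are all the $\mu_j$.

Suppose that we have $X_j$ and a $\Lambda$-linear colinear idempotent $p_j$ on $X_j\otimes V$ with $\Tr(1-p_j)=\mu_j$. Let $X_{j+1}=\Ker p_j$, and let
\[
a_j\colon X_j\otimes V\to X_{j+1},\qquad b_j\colon X_{j+1}\to X_j\otimes V
\]
be the projection and the inclusion, so that $a_jb_j=1$ and $b_ja_j=1-p_j$. Put
\[
a_j'=(a_j\otimes1)(1\otimes\delta)\colon X_j\to X_{j+1}\otimes V,\qquad
b_j'=(1\otimes\beta)(b_j\otimes1)\colon X_{j+1}\otimes V\to X_j.
\]
All four maps are $\Lambda$-linear and colinear, and $b_j'a_j'=\Tr(1-p_j)=\mu_j$. By~\eqref{zigzag},
\begin{equation}\label{mate2}
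(1\otimes\beta)(a_j'\otimes1)=a_j,\qquad(b_j'\otimes1)(1\otimes\delta)=b_j.
\end{equation}
Therefore $p_{j+1}=a_j'\mu_j^{-1}b_j'$ is a $\Lambda$-linear colinear idempotent on $X_{j+1}\otimes V$, and
\[
\Tr(1-p_{j+1})=d-a_j\mu_j^{-1}b_j=d-\mu_j^{-1}=\mu_{j+1}.
\]
This continues the induction. The image of $p_{j+1}$ is a copy of $X_j$, with inclusion $a_j'$ and projection $\mu_j^{-1}b_j'$, which gives~\eqref{fusion}. Finally, $X_1$ is faithful, and the $\Lambda$-module $X_j$ embeds in $X_{j+1}\otimes V\cong X_{j+1}^N$. So all $X_j$ with $j\geq1$ are faithful.
\end{proof}

Put $R_0=k$, $R_j=\End_\Lambda(X_j)$ for $j\geq1$, and $R=\prod_{j\geq0}R_j$. The key point is that the stabilizer is as large as the decomposition~\eqref{fusion} permits.

\begin{Lemma}\label{stab}
Let $\Lambda$ be admissible. The map $\cC^*\to R$, $f\mapsto(f_{X_j})_j$, is an isomorphism of algebras, and $\cC\cong\bigoplus_{j\geq0}R_j^*$ as a coalgebra.
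\end{Lemma}

\begin{proof}
The map is well defined because $\Lambda$ acts by colinear maps. It is injective because, by~\eqref{fusion}, each $V^{\otimes n}$ is a direct sum of copies of the $X_j$.

To prove surjectivity, consider spaces equipped with a decomposition $Y=\bigoplus_jX_j\otimes M_j$, where the $M_j$ are multiplicity spaces. The algebra $R$ acts on such a space. Moreover, $Y\otimes V$ inherits a decomposition from~\eqref{fusion} and from $X_0\otimes V=X_1$. In it the summand $\Lambda$ of $X_1\otimes V$ is regarded as a multiplicity space of $X_0$. Call a map between decomposed spaces \emph{diagonal} if it belongs to
\[
\Hom(M_0,M_0')\oplus\bigoplus_{j\geq1}\Lambda\otimes\Hom(M_j,M_j').
\]
Diagonal maps commute with $R$. If $g$ is diagonal, then so is $g\otimes1_V$, because the isomorphisms~\eqref{fusion} are $\Lambda$-linear.

We claim that $1_Y\otimes\delta$ and $1_Y\otimes\beta$ are diagonal maps between $Y$ and $(Y\otimes V)\otimes V$. It is enough to take $Y=X_j$. For $j\geq2$ we have
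\[
(X_j\otimes V)\otimes V\cong(X_{j-1}\otimes V)\oplus(X_{j+1}\otimes V),
\]
and by~\eqref{mate2} the components of the two maps are
\[
1\otimes\delta=\big(b_{j-1}\mu_{j-1}^{-1},\ a_j'\big),\qquad
1\otimes\beta=\big(a_{j-1},\ \mu_j\cdot\mu_j^{-1}b_j'\big).
\]
These are the inclusions of, and the projections onto, the two summands $X_j$, multiplied by elements of $\Lambda$. For $j=1$ the second components are given by the same formulas. The first components are the maps~\eqref{mate1}, which are diagonal since the first factor of $\Lambda\otimes V$ is a multiplicity space of $X_1$. For $j=0$ we have $\delta(1)=\iota(1)$ and $\beta=t\kappa$, and these involve only copies of $X_0$. The claim follows.

Starting from $X_0$, we now decompose all the $V^{\otimes n}$ recursively. By the above, the maps
\begin{equation}\label{generators}
1^{\otimes l}\otimes\delta\otimes1^{\otimes m},\qquad1^{\otimes l}\otimes\beta\otimes1^{\otimes m},\qquad\lambda\otimes1^{\otimes m}\quad(\lambda\in\Lambda)
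\end{equation}
are diagonal. Given $r\in R$, let $r^{(n)}$ be its action on $V^{\otimes n}$. Define a functional on the free algebra on the $u_{ij}$ by
\[
f(u_{i_1j_1}\cdots u_{i_nj_n})=r^{(n)}_{i_1\dots i_n,\,j_1\dots j_n}.
\]
Commutation of the $r^{(n)}$ with the first two families in~\eqref{generators} says that $f$ vanishes on the relations~\eqref{rel} multiplied by arbitrary monomials on both sides. So $f\in\cH^*$, and $f_{V^{\otimes n}}=r^{(n)}$. Commutation with the third family gives $f\in\cC^*$ by~\eqref{dual}. The subcomodule $X_j\subseteq V^{\otimes j}$ is one of the summands of the decomposition, so $f_{X_j}=r_j$. This proves surjectivity.

It follows that the coefficient coalgebra of $X_j$ is $R_j^*$. The resulting map $\bigoplus_jR_j^*\to\cC$ has a bijective dual, and so is bijective.
\end{proof}

We can now prove the main theorem. Put $J_0=k$, $J_j=\{r\in R_j\mid r\equiv0\}$ for $j\geq1$, and $J=\prod_jJ_j\subseteq R=\cC^*$.

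\begin{Theorem}\label{main}
Let $\cH=\cH(E)$ be cosemisimple and $\Lambda\subseteq\End(V)$ admissible. Then $\End^{\cC}(V)=\Lambda$, the extension $\cB\subseteq\cH$ is $\cC$-Galois, $\cH$ is left and right coflat over $\cC$, and $\cB$ is a direct summand of $\cH$ as a left and as a right $\cB$-module. On either side, the following are equivalent: \emph{(i)}~$V$ is a projective $\Lambda$-module, \emph{(ii)}~$\cH$ is faithfully coflat over $\cC$, \emph{(iii)}~$\cH$ is flat over $\cB$.
\end{Theorem}

\begin{proof}
By Lemmas~\ref{stab} and~\ref{gen},
\begin{equation}\label{end}
\End^{\cC}(X_j)=\End_{R_j}(X_j)=\Lambda,\qquad j\geq1.
\end{equation}

We turn to the Galois condition. For $\lambda\in\Lambda$ consider the matrix $c=u\lambda u^{-1}$. We have
\[
\Delta(c_{ij})=\sum_{l,m}u_{il}S(u_{mj})\otimes c_{lm},\qquad c-\lambda=(u\lambda-\lambda u)u^{-1}.
\]
The second formula gives $\overline{c_{lm}}=\lambda_{lm}\overline1$, and then the first gives $c_{ij}\in\cB$. So the entries of $u\lambda-\lambda u=(c-\lambda)u$ lie in $\cB^+\cH$. Hence $\cI=\cB^+\cH$, and (F2) applies.

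For later use we prove a stronger form of coflatness:
\begin{equation}\label{coflat}
\text{$\cH$ is left and right coflat over every quotient coalgebra $\cD$ of $\cC$ with $J\subseteq\cD^*$.}
\end{equation}
By Lemma~\ref{gen}, the identity of $X_j$ factors into $\cD^*$-linear maps
\[
X_j\to J_j^m\subseteq(\cD^*)^m\to R_j^m\to X_j.
\]
This also holds trivially for $j=0$. So $X_j$ is a projective left $\cD^*$-module, and in the same way $X_j^*$ is a projective right module. Taking linear duals, both are injective modules, and therefore injective $\cD$-comodules. As a right comodule $\cH$ is a direct sum of summands of finite sums of the $X_j$, and as a left comodule the same holds with the $X_j^*$. Direct sums of injective comodules are injective, so~\eqref{coflat} follows from (F1). By (F4), $\cB$ is split.

Assume (i). Each $X_j$, $j\geq1$, is a summand of a sum of copies of $V$, so it is a projective generator over $\Lambda$. Then $R_j$ is Morita equivalent to $\Lambda$, hence self-injective, and $X_j$, $X_j^*$ are projective generators over $R_j$. They are therefore cogenerators. Since they embed in finite sums of copies of $\cH$, Lemma~\ref{stab} shows that $\cH$ is a cogenerator on both sides. This is (ii).

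Conversely, suppose that $\cH$ is a cogenerator as a left $\cC$-comodule. Then the injective comodule $R_1^*$ is a summand of a finite sum of copies of $V^*$, since the other $X_j^*$ belong to other summands of the coalgebra $\cC$. Dually, $V$ is a generator over $R_1$. By Morita's theorem and~\eqref{end}, it is projective over $\Lambda$. If $\cH$ is a cogenerator on the right, the same argument shows that $V^*$ is projective over $\Lambda$. Then $V$ is injective, hence projective.

Finally, since $\cB$ is split, flatness of $\cH$ on either side implies faithful flatness on that side. As $\cC=\cH/\cB^+\cH$ and $\cB=\cH^{\co\cC}$, the equivalence of (ii) and (iii) follows from (F3).
\end{proof}

\subsection{Exact induction without the Galois condition}

In this subsection we show that the part of the stabilizer described by $\underline{\End}_\Lambda(V)=R_1/J_1$ is not seen by the orbit. A subalgebra of $R_1/J_1$ is the same as a subalgebra $A$ with $J_1\subseteq A\subseteq R_1$, and we attach to it the quotient $\cC_A$ of $\cC$.

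\begin{Theorem}\label{nongalois}
In the setting of Theorem~\ref{main}, the unital subalgebras of the stable endomorphism algebra $\underline{\End}_\Lambda(V)$ give pairwise distinct quotient right module coalgebras of $\cH$. Over each of them $\cH$ is left and right coflat, and each has $\cB$ as its algebra of invariants. Only the one given by the whole algebra is Galois.
\end{Theorem}

\begin{proof}
We first show that an element $r\in R=\cC^*$ belongs to $\cC_A^*$ provided that
\begin{equation}\label{stable}
r_1\in A\qquad\text{and}\qquad r_{X_j\otimes V}\equiv r_j\otimes1\quad\text{for all }j\geq1.
\end{equation}
The functor $-\otimes V$ preserves projective $\Lambda$-modules, and hence the relation $\equiv$. By~\eqref{fusion} and induction, $Z=V^{\otimes n}$ with $n\geq1$ is a direct sum, compatibly with $\Lambda$ and $\cC$, of copies of the $X_j$ with $j\geq1$ and of a comodule which is projective over $\Lambda$. So~\eqref{stable} gives $r_{Z\otimes V}\equiv r_Z\otimes1$, and by induction $r_{V\otimes V^{\otimes n}}\equiv r_1\otimes1$. This means that
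\[
r_{V\otimes V^{\otimes n}}\in r_1\otimes1+J_1\otimes\End(V^{\otimes n})\subseteq A\otimes\End(V^{\otimes n}),
\]
and~\eqref{dual} gives $r\in\cC_A^*$.

Every $r\in J$ satisfies~\eqref{stable}, because both sides of the congruence factor through projectives. Thus $J\subseteq\cC_A^*$, and $\cH$ is left and right coflat over $\cC_A$ by~\eqref{coflat}. The element $e=(1,0,0,\dots)\in J$ acts on any $\cC$-comodule as the projection onto its invariants. If $h\in\cH$ is invariant over $\cC_A$, then $h=e_{\cH}(h)\in\cB$. The opposite inclusion is clear, so $\cH^{\co\cC_A}=\cB$.

It remains to recover $A$ from $\cC_A$. By~\eqref{dual}, the image of $\cC_A^*$ in $\End(V)$ lies in $A$. Given $y\in A$, define $r\in R$ by
\[
r_0=0,\qquad r_1=y,\qquad r_{j+1}=a_j(r_j\otimes1)b_j.
\]
We check by induction that $r_j\otimes1$ commutes with $p_j$ up to $\equiv$, and that~\eqref{stable} holds. For $j=1$ both statements follow from $p_1\equiv0$. If the first statement holds for $j$, then
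\[
a_j(r_j\otimes1)\equiv r_{j+1}a_j,\qquad(r_j\otimes1)b_j\equiv b_jr_{j+1}.
\]
Tensoring with $V$ and composing with $1\otimes\delta$ and $1\otimes\beta$ respectively, we get
\[
a_j'r_j\equiv(r_{j+1}\otimes1)a_j',\qquad r_jb_j'\equiv b_j'(r_{j+1}\otimes1).
\]
Hence $(r_{j+1}\otimes1)p_{j+1}\equiv a_j'r_j\mu_j^{-1}b_j'\equiv p_{j+1}(r_{j+1}\otimes1)$, and consequently
\[
r_{j+1}\otimes1\equiv a_j'r_j\mu_j^{-1}b_j'+b_{j+1}r_{j+2}a_{j+1}=r_{X_{j+1}\otimes V}.
\]
This completes the induction. So $r\in\cC_A^*$, and the image of $\cC_A^*$ in $\End(V)$ is exactly $A$. The quotients $\cC_A$ are therefore distinct. By (F2), the only Galois one is $\cH/\cB^+\cH=\cC$.
\end{proof}

\subsection{Derived tensor powers}

The relative cyclic object of $\cB\subseteq\cH$ is built from the tensor powers of $\cH$ over $\cB$. Since our extension is Galois, \cite[Theorem~3.4]{MS15} identifies it with the Hopf-cyclic object of $\cC$ with adjoint coefficients. In this subsection we measure how far these tensor powers are from the derived ones.

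\begin{Theorem}\label{tor}
In the setting of Theorem~\ref{main}, for every right $\cH$-module $Z$ and every $i\geq1$,
\[
\Tor_i^{\cB}(Z,\cH)\cong Z\otimes\bigoplus_{j\geq1}\Ext^i_\Lambda(X_j,X_j)^*.
\]
For $Z\neq0$ this vanishes if and only if $\Ext^i_\Lambda(V,V)=0$.
\end{Theorem}

\begin{proof}
For a finite-dimensional $\cC$-comodule $Y$, let $M(Y)=\Hom^{\cC}(Y,\cH)$. This is a left $\cB$-module, and there is a natural map
\begin{equation}\label{fibre}
Z\otimes_{\cB}M(Y)\to\Hom(Y,Z)=Z\otimes Y^*,\qquad\zeta\otimes m\mapsto\big(y\mapsto\zeta\cdot m(y)\big).
\end{equation}
Let $Y$ be an $\cH$-comodule with matrix of coefficients $w$, and let $\rho$ be the $\cC$-coaction on $\cH$. An element of $M(Y)$ is a row $m=(m_l)$ over $\cH$ with $\rho(m_l)=\sum_i m_i\otimes\overline{w_{il}}$. Using $\rho(hh')=\rho(h)\Delta(h')$, one sees that this condition holds if and only if the row $mw^{-1}$ has its entries in $\cB$. So $M(Y)$ is free on the rows of $w$, and~\eqref{fibre} is bijective because $w$ is invertible. Passing to direct summands, $M(X_j)$ is a projective $\cB$-module, and $Z\otimes_{\cB}M(X_j)\cong Z\otimes X_j^*$ as right $\Lambda$-modules for $j\geq1$.

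The decomposition of $\cC$ in Lemma~\ref{stab} gives a decomposition $\cH=\bigoplus_j\cH_j$ of right $\cC$-comodules and left $\cB$-modules, with $\cH_0=\cB$. For $j\geq1$, the comodule $\cH_j$ is a summand of a direct sum of copies of $X_j$. In view of~\eqref{end}, $M(X_j)=\Hom^{\cC}(X_j,\cH_j)$ is then a projective right $\Lambda$-module, and the evaluation $M(X_j)\otimes_\Lambda X_j\to\cH_j$ is bijective. Indeed, both assertions hold with $X_j$ in place of $\cH_j$, and they pass to direct sums and summands.

Let $P_\bullet\to X_j$ be a projective resolution over $\Lambda$. Then $M(X_j)\otimes_\Lambda P_\bullet$ is a projective resolution of $\cH_j$ over $\cB$, and so
\[
\Tor^{\cB}_i(Z,\cH_j)\cong Z\otimes\Tor_i^\Lambda(X_j^*,X_j)\cong Z\otimes\Ext^i_\Lambda(X_j,X_j)^*.
\]
The last assertion holds because $X_1=V$, and every $X_j$ with $j\geq1$ is a summand of a sum of copies of $V$.
\end{proof}

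\begin{Corollary}\label{tachikawa}
Let $k$ be uncountable, and let $U$ be a finite-dimensional non-projective module over a Frobenius algebra $\Lambda$ with $\Ext^i_\Lambda(U,U)=0$ for all $i\geq1$. Then there are a cosemisimple Hopf algebra $\cH$ and a split homogeneous coalgebra-Galois extension $\cB\subseteq\cH$ such that all tensor powers of $\cH$ over $\cB$ agree with the derived ones, while $\cH$ is neither left nor right flat over $\cB$.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{exist} to the faithful module $U\oplus\Lambda$. The resulting $V$ is not projective. It has no self-extensions, since $\Lambda$ is projective and injective. Now use Theorem~\ref{main}, and Theorem~\ref{tor} with $Z=\cH\otimes_{\cB}\cdots\otimes_{\cB}\cH$.
\end{proof}

Tachikawa's second conjecture asserted that no such module $U$ exists. The preprint~\cite{OAI} constructs one for a symmetric algebra over a rational function field in three variables over $\mathbb F_2$, and the required properties survive field extension. Granting that result, which is used nowhere else in this paper, Corollary~\ref{tachikawa} applies over every uncountable algebraically closed field of characteristic two.

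\subsection{The compact case}

Let $k=\mathbb C$, and let $F\in GL_N(\mathbb C)$ satisfy $F\overline F=\pm1$. The Hopf $*$-algebra $\mathcal O(O_F^+)$ is generated by the entries of a unitary matrix $u$ with $u=F\overline uF^{-1}$ \cite{VDW,Ba}. It is cosemisimple, and as a Hopf algebra it is $\cH(E)$ with $E^{-1}=F^\top$. Thus $\Phi=\pm F^\top\overline F$ is, up to sign, a positive matrix of determinant one, and so $|d|\geq N$. The quantum group is \emph{of Kac type} if $S^2=\mathrm{id}$.

\begin{Theorem}\label{compact}
Let $\cH=\mathcal O(O_F^+)$, with $F$ of size $N\geq2$. Coflatness of $\cH$ over a quotient right module coalgebra always implies faithful coflatness if and only if $N=2$ or $O_F^+$ is of Kac type. In all other cases $\cH$ has infinite flat dimension over a coideal subalgebra which is a left and a right direct summand. Coflatness always implies cosemisimplicity of the quotient if and only if $O_F^+$ is of Kac type.
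\end{Theorem}

\begin{proof}
In the Kac case both positive statements follow from Theorem~\ref{frob}. If $N=2$ and $O_F^+$ is not of Kac type, then $\cH=\mathcal O(SL_q(2))$ with $q$ real and $0<|q|<1$~\cite{Ba}. This is a noetherian domain, so it has a division ring of fractions. It is residually finite-dimensional, because it embeds in the dual of the coalgebra $U_q(\mathfrak{sl}_2)$. For a residually finite-dimensional Hopf algebra with an artinian classical quotient ring, coflatness implies faithful coflatness by~\cite[Section~9]{Sk3}.

Now let $O_F^+$ be of non-Kac type, with any $N\geq2$. Then $\Phi$ is not scalar. Choose $v\in V$ with $v$ and $\Phi v$ linearly independent, and $\varphi\in V^*$ with $\varphi(v)=0$ and $\varphi(\Phi v)=1$. The operator $x(w)=\varphi(w)v$ has rank one, and satisfies $x^2=0$ and $t(x)=1$. On $\Lambda=\mathbb C\oplus\mathbb Cx$ the form $t$ is Frobenius, with dual bases $(1,x)$ and $(x,1-dx)$. Thus $z=2x$. Modulo $x$, the recursion~\eqref{mu} becomes
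\[
m_1=d,\qquad m_{j+1}=d-m_j^{-1}.
\]
Since $|d|\geq2$, induction gives $|m_j|\geq1$. So $\Lambda$ is admissible.

By Theorem~\ref{main}, $\cH$ is coflat over $\cC$ on both sides and $\cB$ is split. The coalgebra $\cC$ is not cosemisimple, because $x$ is a nonzero central nilpotent element of $R_1$. As a $\Lambda$-module, $V\cong\Lambda\oplus\mathbb C^{N-2}$. For $N\geq3$ it is not projective, so $\cH$ is faithfully coflat on neither side. Moreover, $\Ext^i_\Lambda(\mathbb C,\mathbb C)\neq0$ for all $i$, and Theorem~\ref{tor} gives $\Tor_i^{\cB}(\cH,\cH)\neq0$ for all $i$. So the flat dimension is infinite on both sides.
\end{proof}

In these examples $\underline{\End}_\Lambda(V)$ is the matrix algebra $M_{N-2}(\mathbb C)$. Hence for $N\geq4$ Theorem~\ref{nongalois} gives infinitely many non-Galois stabilizers with exact induction and a common orbit.

\begin{Remark}
The smallest example can be written down explicitly. For a positive number $\alpha\neq1$ take
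\[
E=\begin{pmatrix}0&0&\alpha\\0&1&0\\\alpha^{-1}&0&0\end{pmatrix},\qquad
x=\begin{pmatrix}1&-1&0\\1&-1&0\\0&0&0\end{pmatrix}.
\]
Then $\Phi=\operatorname{diag}(\alpha^2,1,\alpha^{-2})$ and $t(x)=\alpha^2-1\neq0$. The right ideal $\cI$ is generated by the entries of $ux-xu$. By~\eqref{fusion}, the multiplicities in the $\Lambda$-modules $X_j$ are the Fibonacci numbers:
\[
X_1\cong\Lambda\oplus\mathbb C,\qquad X_2\cong\Lambda^2\oplus\mathbb C^3,\qquad X_3\cong\Lambda^5\oplus\mathbb C^8,\qquad X_4\cong\Lambda^{13}\oplus\mathbb C^{21},\qquad\dots
\]
Each $R_j$ with $j\geq1$ is Morita equivalent to $\End_\Lambda(\Lambda\oplus\mathbb C)$, the algebra of a regular integral block of the category $\mathcal O$ of $\mathfrak{sl}_2$.

The one-dimensional $\cC$-comodule $L=\Ker x/\operatorname{Im}x$ is killed by $J_1$. On the other hand, $J_1V=V$, and $J_1$ kills no nonzero vector of $V$. So $L$ is a composition factor of $V$, but it is neither a subcomodule nor a quotient of any $\cH$-comodule. Induction from $\cC$ to $\cH$ is exact, and it sends $L$ to zero.
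\end{Remark}

\end{document}
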